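\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{te}{Theorem}[section]
\newtheorem{prop}[te]{Proposition}
\newtheorem{co}[te]{Corollary}
\newtheorem{lemma}[te]{Lemma}
\newtheorem{fact}[te]{Fact}
\newtheorem{pb}[te]{Problem}
\theoremstyle{definition}
\newtheorem{ex}[te]{Example}

\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\HR}{\mathbb{H}^2\times\mathbb{R}}
\newcommand{\SLt}{\widetilde{\mathrm{SL}}_2}
\newcommand{\PSL}{\mathrm{PSL}_2(\mathbb{C})}
\newcommand{\ad}{\mathrm{ad}}

\title{On the first-order rigidity of 3-manifold groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The fundamental groups of the manifolds $\Sigma_g\times S^1$, for $g\geq 2$, all have the same first-order theory. We prove that, among closed orientable aspherical 3-manifolds, such coincidences occur only in the geometry $\HR$: every other manifold in this class is determined up to homeomorphism by the first-order theory of its fundamental group. This covers all non-geometric manifolds, some of which cannot be told apart by finite quotients. More generally, the theory of a closed orientable 3-manifold group determines the groups of all irreducible summands outside that geometry. We also prove that elementarily equivalent knot groups are isomorphic. The proofs transfer to JSJ tori a method that Andr\'e and Paolini applied to the finite subgroups of torsion-generated groups.
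\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Two groups $G$ and $H$ are \emph{elementarily equivalent}, written $G\equiv H$, if they satisfy the same first-order sentences. They are \emph{$\mathrm{AE}$-equivalent} if they agree on the sentences with prefix $\forall\bar x\,\exists\bar y$, or equivalently on the \emph{$\mathrm{EA}$-sentences}, those with prefix $\exists\bar x\,\forall\bar y$. All manifolds in this paper are compact, connected and orientable.

A closed aspherical 3-manifold is determined by its fundamental group. Is it already determined by the first-order theory of that group? This is the three-dimensional case of the classification problem of Tarski and Mal'cev. The answer cannot always be yes. The groups of the closed surfaces $\Sigma_g$ with $g\geq2$ are elementarily equivalent \cite{Sel06,KM06}, and hence so are the groups of the manifolds $\Sigma_g\times S^1$. In the positive direction, Sela \cite{Sel09} proved that closed hyperbolic 3-manifolds with elementarily equivalent groups are isometric. The flat, Nil and Sol manifolds are covered by work of Oger \cite{Oge88} and Lasserre \cite{Las13} on polycyclic groups. As far as we know, the question was open for the geometry $\SLt$ and for the non-geometric manifolds, that is, the graph manifolds and the mixed manifolds. Our main theorem settles these cases.

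\begin{te}\label{main}
Let $M$ and $N$ be closed aspherical 3-manifolds, and suppose that $M$ does not carry the geometry $\HR$. If $\pi_1(M)\equiv\pi_1(N)$, then $M$ and $N$ are homeomorphic.
\end{te}

The corresponding statement for finite quotients is false. There are non-homeomorphic graph manifolds \cite{Wil18}, as well as Sol manifolds \cite{Fun13}, whose groups have isomorphic profinite completions.

Theorem \ref{main} is a special case of a result on all closed 3-manifolds. By the \emph{irreducible summands} of $M$ we mean its prime summands other than $S^1\times S^2$ and $S^3$, listed with multiplicity.

\begin{te}\label{summands}
Let $M$ and $N$ be closed 3-manifolds with $\pi_1(M)\equiv\pi_1(N)$. There is a bijection between their irreducible summands under which corresponding summands either both carry the geometry $\HR$ or have isomorphic fundamental groups.
\end{te}

Write $M^\circ$ for the connected sum of the irreducible summands of $M$. Together with Sela's theorem on free products \cite{Sel10}, which is needed only for the converse implication below, Theorem \ref{summands} gives the following classification.

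\begin{co}\label{classification}
Let $M$ and $N$ be closed 3-manifolds, and suppose that no summand of $M$ carries the geometry $\HR$. If $\pi_1(M)\equiv\pi_1(N)$, then $\pi_1(M^\circ)\simeq\pi_1(N^\circ)$. The converse holds whenever $M^\circ$ has at least two summands and is not $\mathbb{RP}^3\#\mathbb{RP}^3$. In particular, two integral homology spheres have elementarily equivalent groups only if they have isomorphic groups.
\end{co}

For knots there is no exception.

\begin{te}\label{knots}
If the groups of two knots in $S^3$ are elementarily equivalent, then they are isomorphic.
\end{te}

Since prime knots are determined by their groups \cite{Whi87,GL89}, a prime knot is determined up to mirror image by the first-order theory of its group.

\medskip

Our strategy comes from Andr\'e and Paolini's study of torsion-generated hyperbolic groups \cite[Sections 5, 6 and 8]{AP24}, which builds on \cite{Sel09,Per11,And20}. Such a group has finitely many conjugacy classes of finite subgroups, and an $\mathrm{EA}$-sentence can ask for a morphism that keeps these classes apart. This gives morphisms in both directions, and a power of their composite fixes every class. Torsion-generation then prevents this power from collapsing anything. We apply the same scheme to groups that may have no torsion at all. It has three ingredients:
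\begin{enumerate}[(A)]
\item the JSJ tori and the fibers of the Seifert pieces take the place of the finite subgroups, and universal formulas keep their conjugacy classes apart (Proposition \ref{key});
\item a morphism that keeps the tori apart has non-zero degree (Lemma \ref{degree}), which takes the place of the argument from torsion-generation;
\item by a theorem of Wang \cite{Wan93}, the self-maps that arise have degree $\pm1$, so the Hopf property applies.
\end{enumerate}
For knots the parallel with \cite{AP24} is closer still. The JSJ graph is a tree and the base orbifolds have genus $0$, and we turn a morphism into an isomorphism by removing conjugators, as in \cite[Section 8]{AP24}.

We do not classify the manifolds with geometry $\HR$, and we leave the following problems open.

\begin{pb}
Determine when two closed 3-manifolds with geometry $\HR$ have elementarily equivalent fundamental groups.
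\end{pb}

\begin{pb}
Let $M$ be closed, aspherical and non-geometric. Is $\pi_1(M)$ elementarily equivalent to $\pi_1(M)\ast\Z$? These two groups are $\mathrm{AE}$-equivalent by \cite{AF22}.
\end{pb}

\noindent\textbf{Notation:} $\ad(g)$ is the map $x\mapsto gxg^{-1}$. Two morphisms are \emph{conjugate} if they differ by postcomposition with such a map. We always write $G=\pi_1(M)$ and $H=\pi_1(N)$.

\section{3-manifolds}\label{prelim}

In Sections \ref{prelim} to \ref{section_key}, each of $M$ and $N$ is either a closed 3-manifold or the exterior of a non-trivial knot in $S^3$. Our reference for standard facts is \cite{AFW15}. In particular, 3-manifold groups are residually finite, hence Hopfian, and closed aspherical 3-manifolds with isomorphic groups are homeomorphic.

\subsection{Factors and pieces}

The prime decomposition gives $G=G_1\ast\cdots\ast G_k\ast F$, where $F$ is free and the $G_j$ are the groups of the irreducible summands. We call the conjugates of the $G_j$ the \emph{factors} of $G$. A knot group is its own unique factor. Factors are malnormal, so the centralizer of a non-trivial element of a factor lies in that factor.

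By geometrization, a factor is finite, or solvable, or the group of a manifold that is hyperbolic, Seifert fibered over a hyperbolic orbifold, or non-geometric. We call the factors of the last three kinds \emph{large}. To a non-geometric factor we attach the tree dual to its geometric decomposition along tori and one-sided Klein bottles \cite[Section 1.9]{AFW15}. To any other large factor we attach a single vertex.

Let $T_M$ be the disjoint union of these trees. The group $G$ acts on the forest $T_M$ with finitely many orbits of vertices and edges, and the stabilizer of a component is the corresponding factor. We write $G_v$ for the stabilizer of a vertex $v$, and $G_e$ for the \emph{pointwise} stabilizer of an edge $e$.

\begin{fact}\label{structure}
The following hold.
\begin{enumerate}[(1)]
\item Every vertex $v$ is \emph{hyperbolic} or \emph{Seifert}. In the first case $G_v$ is a torsion-free lattice in $\PSL$, and we set $Z_v=1$. In the second case the regular fiber generates an infinite cyclic normal subgroup $Z_v$, and $G_v/Z_v$ is a lattice in $\mathrm{Isom}(\HH^2)$.
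\item If $e$ is an edge at $v$, then $G_e\simeq\Z^2$ is a peripheral subgroup of $G_v$ and contains $Z_v$. The setwise stabilizer of $e$ is $G_e$ or a Klein bottle group. An element that inverts $e$ acts non-trivially on $G_e$.
\item If $e$ and $e'$ are distinct edges at $v$, then $G_e\cap G_{e'}=Z_v$.
\item If $u$ and $v$ are adjacent, then $Z_u\cap Z_v=1$.
\end{enumerate}
\end{fact}

The last item says that the fibers do not match across a surface of the decomposition.

\begin{lemma}\label{basic}
The following hold.
\begin{enumerate}[(1)]
\item No non-trivial element fixes a path of length $3$, and a non-cyclic subgroup fixes at most one edge. If $u\neq v$, then $G_u\cap G_v$ is abelian, and if it contains $\Z^2$, then $u$ and $v$ are adjacent.
\item The centralizer of $G_e$ in $G$ is $G_e$. If $G_{e'}$ commutes with $G_e$, then $e'=e$ up to orientation.
\item If $1\neq x\in Z_v$, then $G_v=\{g\in G : gxg^{-1}=x^{\pm1}\}$. In particular, $Z_u\cap Z_v=1$ whenever $u\neq v$.
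\item There is a non-trivial word $\omega$ in two variables that is a law in every factor that is not large, in every solvable group of derived length at most $3$, and in the centralizer of every $x\neq1$ that belongs to no $Z_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Vertices in different components have stabilizers with trivial intersection. Within one component, an element fixing a path lies in $Z_v$ for each interior vertex $v$ of that path. With Fact \ref{structure}(4), this gives (1).

\smallskip\noindent An element centralizing $G_e$ preserves the only edge fixed by $G_e$. It cannot invert this edge, so it lies in $G_e$. Together with (1), this gives (2).

\smallskip\noindent For (3), if $v$ is isolated, use the malnormality of $G_v$. Otherwise the fixed set of $x$ is exactly the star of $v$. An element conjugating $x$ to $x^{\pm1}$ preserves this star and so fixes its center $v$. The last assertion follows from (1), because vertex groups are non-abelian.

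\smallskip\noindent For (4), recall that finitely many non-trivial verbal subgroups of a free group of rank two have non-trivial intersection. So it suffices to show that the centralizer $C$ of such an $x$ lies in a factor that is not large, or is solvable of derived length at most $3$. If $x$ lies in no factor, then $C$ is cyclic. Suppose that $x$ lies in a large factor. If $x$ has an axis in the tree of this factor, then $C$ acts faithfully on the axis by (1). Otherwise the fixed set of $x$ is non-empty and bounded, and $C$ fixes its center. If the center is the midpoint of an edge, then $C$ is metabelian. If it is a vertex $v$, then the image of $C$ in the lattice $G_v/Z_v$ centralizes a non-trivial element, so this image is elementary and hence metabelian.
\end{proof}

\subsection{Degree}

A morphism between the groups of two closed oriented aspherical 3-manifolds has a \emph{degree}, given by its action on $H_3\simeq\Z$. A morphism of degree $\pm1$ is surjective. We call a closed aspherical 3-manifold \emph{inflexible} if it is hyperbolic, carries the geometry $\SLt$, or is non-geometric.

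\begin{fact}[Wang \cite{Wan93}]\label{wang}
If a closed aspherical 3-manifold has a self-map whose degree has absolute value greater than $1$, then it is finitely covered by a torus bundle or by the product of a surface and a circle. Hence every self-map of an inflexible manifold has degree $0$ or $\pm1$.
\end{fact}

\begin{lemma}\label{degree}
Let $M$ and $N$ be closed, aspherical and non-geometric. Let $\phi:G\to H$ be a morphism, and let $f:T_M\to T_N$ be a $\phi$-equivariant map sending edges to edges. Suppose that $\phi$ is injective on edge groups and that $f$ is injective on orbits of oriented edges. Then $\phi$ has non-zero degree.
\end{lemma}

\begin{proof}
Subdivide each edge of $T_M$ at its midpoint, and let $V$ be the new set of vertices. The half-edges correspond to the set $E$ of oriented edges of $T_M$, and we direct each of them towards its midpoint. We obtain an exact sequence of $G$-modules
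\[0\to\Z[E]\to\Z[V]\to\Z\to0.\]
The stabilizer of a point of $V$ is a torus group, a Klein bottle group, or the group of an aspherical 3-manifold with non-empty boundary. So its third homology vanishes, and by Shapiro's lemma the connecting map
\[\delta_M:H_3(G)\longrightarrow H_2(G;\Z[E])=\bigoplus_{e\in G\backslash E}H_2(G_e)\]
is injective.

\smallskip\noindent The pair $(\phi,f)$ maps this exact sequence to the one for $N$, so $\delta_N\circ\phi_*=f_*\circ\delta_M$. On the summand of $e$, the map $f_*$ is the map $H_2(G_e)\to H_2(H_{f(e)})$ induced by $\phi$. This is multiplication by a non-zero integer, since $\phi$ is injective on $G_e$. Distinct summands are sent to distinct summands, so $f_*$ is injective. Hence $\phi_*$ is injective on $H_3(G)$.
\end{proof}

\begin{lemma}\label{euler}
Let $M$ and $N$ be closed and Seifert fibered over hyperbolic orbifolds, with fiber subgroups $Z$ and $Z'$. Let $\phi:G\to H$ be a morphism with $1\neq\phi(Z)\leq Z'$. If $M$ carries the geometry $\SLt$, then so does $N$, and $\phi$ has non-zero degree.
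\end{lemma}

\begin{proof}
Choose subgroups of finite index $H_0\leq H$ and $G_0\leq\phi^{-1}(H_0)$ that are central extensions, with kernels $Z'$ and $Z$, of the groups of closed orientable surfaces $\Sigma'$ and $\Sigma$. Let $\varepsilon'$ and $\varepsilon$ be their Euler classes. By assumption $\varepsilon\neq0$. The restriction $Z\to Z'$ of $\phi$ is multiplication by some $k\neq0$, and the induced morphism $\bar\phi$ of surface groups satisfies $\bar\phi^*\varepsilon'=k\varepsilon$. Hence $\varepsilon'\neq0$, so that $N$ carries the geometry $\SLt$, and $\bar\phi$ has non-zero degree. There are natural isomorphisms $H_3(G_0)\simeq H_2(\Sigma;Z)$ and $H_3(H_0)\simeq H_2(\Sigma';Z')$. So the restriction $G_0\to H_0$ has degree $\pm k\deg\bar\phi\neq0$, and therefore $\phi$ has non-zero degree.
\end{proof}

\section{Morphisms from hyperbolic pieces}

In this section $A$ is a torsion-free lattice in $\PSL$. A sequence of morphisms defined on $A$ is \emph{stably injective} if each non-trivial element of $A$ is killed by only finitely many of them. We need a version of the compactness argument of Morgan--Shalen, Bestvina and Paulin \cite{MS88,Bes88,Pau88}. The method is standard; see \cite{Sel09,GHL21} for much more general results obtained in this way.

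\begin{lemma}\label{no_tree}
Every action of $A$ on a real tree with solvable arc stabilizers has a global fixed point.
\end{lemma}

\begin{proof}
Solvable subgroups of $A$ are abelian and finitely generated. So arc stabilizers satisfy the ascending chain condition, and the action is stable. By \cite[Theorem 9.5]{BF95}, a finitely presented group with a non-trivial minimal stable action on a real tree splits over an extension of a subgroup fixing an arc by an abelian group. Without a fixed point, $A$ would therefore split over a solvable, hence abelian, subgroup. Such a splitting yields an essential sphere, disc, annulus or torus in the compact core of $\HH^3/A$, and there is none.
\end{proof}

\begin{lemma}\label{rigid}
Let $(\phi_i:A\to H)$ be stably injective. After passing to a subsequence, the $\phi_i$ are pairwise conjugate, and each of them embeds $A$ with finite index in the stabilizer of a hyperbolic vertex of $T_N$.
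\end{lemma}

\begin{proof}
Fix a finite generating set $S$ of $A$. Given actions $\rho_i$ of $A$ on a metric space $X$, put
\[\lambda_i=\inf_{x\in X}\max_{s\in S}d(x,\rho_i(s)x).\]
Suppose either that $X$ is a tree and $\inf_i\lambda_i>0$, or that $X=\HH^n$ and $\lambda_i\to\infty$. Rescale the metric by $1/\lambda_i$, and choose base points that nearly realize the infimum. The ultralimit is then a real tree on which $A$ acts without a global fixed point. In both steps below, $K$ denotes the stabilizer of an arc of this real tree, $I_i\subseteq X$ are segments converging to that arc, and ``almost all'' refers to the ultrafilter.

\smallskip\noindent\emph{Step 1: reduction to a vertex group.} Let $X$ be a simplicial tree on which $H$, or a subgroup containing the groups $\phi_i(A)$, acts without inversions and with abelian edge stabilizers. We claim that $\phi_i(A)$ fixes a vertex for all large $i$. If not, pass to a subsequence with no fixed vertex. By Serre's lemma $\lambda_i\geq1/2$, so we can form the limit.

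An element of $K$ acts on the middle half of $I_i$ as a translation of length $o(\lambda_i)$. So a commutator of elements of $K$ fixes the middle third of $I_i$ for almost all $i$. The images of two such commutators then lie in a common edge stabilizer, and so they commute. By stable injectivity $K$ is metabelian, which contradicts Lemma \ref{no_tree}.

Apply the claim to the Bass--Serre tree of the free product decomposition of $H$, and then to the subdivided tree of a factor. Since $A$ contains a free group of rank two, the word $\omega$ of Lemma \ref{basic}(4) for $N$ is not a law in $\phi_i(A)$ for large $i$. So $\phi_i(A)$ lies neither in a factor that is not large nor in the setwise stabilizer of an edge. After conjugating and passing to a subsequence, all the $\phi_i(A)$ lie in one vertex group $H_w$ of $T_N$.

\smallskip\noindent\emph{Step 2: compactness.} Let $\Lambda=H_w/Z_w$. This is a lattice in $\mathrm{Isom}(X)$, where $X$ is $\HH^3$ or $\HH^2$. Let $\rho_i:A\to\Lambda$ be induced by $\phi_i$. The sequence $(\rho_i)$ is stably injective. Indeed, if $\rho_i(a)=1$, then $\phi_i(a)$ commutes with its conjugates in $\phi_i(A)$, whereas every $a\neq1$ fails to commute with some conjugate in $A$.

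Suppose that $\lambda_i\to\infty$ along a subsequence. Near the midpoint of $I_i$, an element of $K$ is close to an isometry preserving the oriented geodesic through $I_i$, and such isometries commute. So any finitely many commutators of elements of $K$ move this midpoint by less than the Margulis constant, for almost all $i$. Their images generate an elementary subgroup of $\Lambda$, which is metabelian. Hence $K$ is solvable, and this again contradicts Lemma \ref{no_tree}.

Thus there are a constant $L$ and points $x_i$ moved at most $L$ by all elements of $\rho_i(S)$. Fix an invariant family of disjoint horoballs at the cusps of $\Lambda$. If $x_i$ lay at depth greater than $L$ in one of them, then $\rho_i(A)$ would preserve it and would be metabelian. This is impossible for large $i$. So, after conjugating in $H_w$, the $x_i$ stay in a compact set. By discreteness, $\rho_i$ is constant along a subsequence, and therefore injective.

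A torsion-free discrete subgroup of $\mathrm{Isom}(\HH^2)$ is a free group or a closed surface group, and $A$ is neither. So $w$ is hyperbolic and $\rho_i=\phi_i$. Finally, a discrete subgroup of $\PSL$ isomorphic to a lattice is itself a lattice, so $\phi_i(A)$ has finite index in $H_w$.
\end{proof}

\section{A key proposition}\label{section_key}

The next result is the counterpart of \cite[Proposition 6.1]{AP24}.

\begin{prop}\label{key}
Suppose that every $\mathrm{EA}$-sentence true in $G$ is true in $H$. Then there are a morphism $\phi:G\to H$ and a $\phi$-equivariant map $f:T_M\to T_N$ with the following properties.
\begin{enumerate}[(1)]
\item If $v$ is hyperbolic, then so is $f(v)$, and $\phi$ embeds $G_v$ in $H_{f(v)}$ with finite index. If $v$ is Seifert, then so is $f(v)$, and $1\neq\phi(Z_v)\leq Z_{f(v)}$.
\item The map $f$ sends edges to edges, and $\phi$ is injective on edge groups.
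\item The map $f$ is injective on orbits of vertices and on orbits of oriented edges.
\end{enumerate}
\end{prop}

\begin{proof}
Fix a finite presentation $\langle\bar s\mid R(\bar s)=1\rangle$ of $G$, and list the universal formulas $\theta_1,\theta_2,\ldots$ satisfied by $\bar s$. For each $i$, the sentence
\[\exists\bar x\ \big(R(\bar x)=1\wedge\theta_1(\bar x)\wedge\cdots\wedge\theta_i(\bar x)\big)\]
holds in $G$, hence in $H$. Its witnesses define a morphism $\phi_i:G\to H$. Every element of $G$ is a word in $\bar s$, so this sequence and all its subsequences have the following property.
\begin{itemize}
\item[$(\ast)$] If $\chi$ is an existential formula, $\bar g$ is a tuple in $G$, and $H\models\chi(\phi_i(\bar g))$ for infinitely many $i$, then $G\models\chi(\bar g)$.
\end{itemize}
In particular, the sequence is stably injective. We show that $\phi=\phi_i$ works for a suitable $i$. Since $T_M$ has finitely many orbits of vertices and edges, we pass to a subsequence only finitely many times. All the subgroups that occur in formulas below are finitely generated, so the conditions on them are conditions on finite tuples.

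\smallskip\noindent\emph{Step 1: the map on vertices.} By Lemma \ref{rigid}, we may assume the following for each hyperbolic vertex $v$. The restrictions of the $\phi_i$ to $G_v$ are pairwise conjugate, and $\phi_i$ embeds $G_v$ with finite index in the stabilizer of a hyperbolic vertex $f_i(v)$.

Now let $v$ be Seifert. Choose a generator $h_v$ of $Z_v$, and elements $a_v,b_v\in G_v$ that centralize $h_v$ and generate a free group of rank two. Let $\omega$ be given by Lemma \ref{basic}(4) for $N$. For large $i$, neither $h_v$ nor $\omega(a_v,b_v)$ is killed by $\phi_i$. So $\phi_i(h_v)$ is a non-trivial element of $Z_{f_i(v)}$ for some Seifert vertex $f_i(v)$. By Lemma \ref{basic}(3), $\phi_i(G_v)\leq H_{f_i(v)}$.

In both cases $\phi_i(G_v)$ is non-abelian, so $f_i(v)$ is the only vertex that it fixes. Hence $f_i$ is equivariant, and (1) holds.

\smallskip\noindent\emph{Step 2: orbits of vertices.} Suppose that $f_i(u)$ and $f_i(v)$ lie in the same $H$-orbit for infinitely many $i$. Then $u$ and $v$ have the same type. We show that they lie in the same $G$-orbit.

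Suppose first that they are Seifert. The elements $\phi_i(a_v)$ and $\phi_i(b_v)$ normalize $Z_{f_i(v)}$ and centralize a non-trivial element of it, so they centralize all of it. Hence they both commute with some conjugate of $\phi_i(h_u)$. By $(\ast)$, there is $g\in G$ such that $a_v$ and $b_v$ commute with $gh_ug^{-1}$. Then $a_v,b_v\in G_{gu}\cap G_v$, and so $gu=v$ by Lemma \ref{basic}(1). The same argument without the conjugator shows:
\begin{equation}\label{seifert}
\text{if $u\neq v$ are Seifert, then $f_i(u)\neq f_i(v)$ for large $i$.}
\end{equation}

Suppose next that they are hyperbolic, and fix one of the indices $i$. A conjugate of $\phi_i(G_v)$ meets $\phi_i(G_u)$ in a subgroup of finite index. So there are non-commuting $x_1,x_2\in G_u$, and $y_1,y_2\in G_v$, such that the pairs $\phi_i(x_1,x_2)$ and $\phi_i(y_1,y_2)$ are conjugate. By Step 1 this then holds for every index. By $(\ast)$, the pairs $(x_1,x_2)$ and $(y_1,y_2)$ are conjugate in $G$. By Lemma \ref{basic}(1), $u$ is a translate of $v$.

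\smallskip\noindent\emph{Step 3: no edge is collapsed.} Let $e=[u,v]$ be an edge. We show that $f_i(u)\neq f_i(v)$ for large $i$. This is clear if $u$ and $v$ have different types, and it is \eqref{seifert} if both are Seifert.

So let both be hyperbolic, and suppose that $f_i(u)=f_i(v)$ for infinitely many $i$. Let $\phi_j$ be one of these morphisms. The groups $\phi_j(G_u)$ and $\phi_j(G_v)$ have finite index in the same group, while $G_e$ has infinite index in $G_u$. So there are $x\in G_u\setminus G_e$ and $y\in G_v$ with $\phi_j(x)=\phi_j(y)$. For each $i$, Step 1 gives $p_i,q_i\in H$ with
\[\phi_i=\ad(p_i)\circ\phi_j\ \text{ on }G_u,\qquad \phi_i=\ad(q_i)\circ\phi_j\ \text{ on }G_v.\]
The element $p_iq_i^{-1}$ centralizes $\phi_i(G_e)$ and conjugates $\phi_i(y)$ to $\phi_i(x)$. By $(\ast)$, some $z\in G$ centralizes $G_e$ and satisfies $zyz^{-1}=x$. By Lemma \ref{basic}(2), $z\in G_e\leq G_v$. Hence $x\in G_u\cap G_v=G_e$, a contradiction.

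Next, $\phi_i$ is injective on $G_e$. This follows from (1) if $u$ or $v$ is hyperbolic. Otherwise $\phi_i(h_u)$ and $\phi_i(h_v)$ are non-trivial elements of the infinite cyclic groups $Z_{f_i(u)}$ and $Z_{f_i(v)}$, which meet trivially by Lemma \ref{basic}(3). So $\phi_i(G_e)$ has rank two, and $\phi_i$ is injective on $G_e\simeq\Z^2$.

Thus the distinct vertices $f_i(u)$ and $f_i(v)$ are fixed by a copy of $\Z^2$. By Lemma \ref{basic}(1) they are adjacent, and (2) holds.

\smallskip\noindent\emph{Step 4: orbits of oriented edges.} Let $e$ and $e'$ be oriented edges in different $G$-orbits, and suppose that $f_i(e)$ and $f_i(e')$ lie in the same $H$-orbit for infinitely many $i$. Edge groups are abelian, so a conjugate of $\phi_i(G_e)$ commutes with $\phi_i(G_{e'})$. By $(\ast)$ and Lemma \ref{basic}(2), $e'$ is a translate of $e$ or of its reverse. So we may assume that $e'$ is the reverse of $e$, and that no element of $G$ inverts $e$.

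For infinitely many $i$, some $g_i\in H$ inverts $f_i(e)$. It normalizes $H_{f_i(e)}$ and acts non-trivially on it, hence also on its finite index subgroup $\phi_i(G_e)$. So $g_i\phi_i(G_e)g_i^{-1}$ commutes with $\phi_i(G_e)$, although $g_i$ does not centralize $\phi_i(G_e)$. By $(\ast)$, there is $g\in G\setminus G_e$ such that $G_{ge}$ commutes with $G_e$. By Lemma \ref{basic}(2), $g$ preserves the unoriented edge $e$, so it inverts $e$. This contradiction completes the proof of (3).
\end{proof}

Let $\Delta_M$ be the finite graph whose vertices and oriented edges are the $G$-orbits of vertices and oriented edges of $T_M$. An oriented edge of $\Delta_M$ may equal its reverse. The components of $\Delta_M$ correspond to the conjugacy classes of large factors.

\begin{co}\label{graphs}
If $G$ and $H$ are $\mathrm{AE}$-equivalent, then the morphisms $\phi:G\to H$ and $\psi:H\to G$ given by Proposition \ref{key} induce isomorphisms $\Delta_M\to\Delta_N$ and $\Delta_N\to\Delta_M$. They map each large factor into a large factor, and they induce bijections between the conjugacy classes of large factors.
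\end{co}

\begin{proof}
We have injective morphisms of finite graphs in both directions, so both are isomorphisms. The map $f$ sends a component of $T_M$ into a component of $T_N$. By equivariance, $\phi$ sends the stabilizer of the first into the stabilizer of the second. The same applies to $\psi$.
\end{proof}

\section{Irreducible summands are preserved under elementary equivalence}

In this section $M$ and $N$ are closed.

\subsection{Large factors}

For large factors, $\mathrm{AE}$-equivalence is enough.

\begin{te}\label{large}
Suppose that $G$ and $H$ are $\mathrm{AE}$-equivalent. Then $M$ and $N$ have the same inflexible summands, with multiplicities, and the same number of summands with geometry $\HR$.
\end{te}

\begin{proof}
Let $\phi$ and $\psi$ be as in Corollary \ref{graphs}. They induce bijections $\sigma$ and $\sigma'$, in opposite directions, between the summands of $M$ and $N$ that have large groups. These bijections preserve the three classes of non-geometric, hyperbolic and Seifert summands. By Lemma \ref{euler}, both send $\SLt$ summands to $\SLt$ summands. So $M$ and $N$ have equally many of these, and therefore equally many $\HR$ summands. In particular $\sigma$ and $\sigma'$ restrict to bijections between the inflexible summands.

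Let $P$ be an inflexible summand of $M$. A conjugate of $\phi$ restricts to a morphism $\pi_1(P)\to\pi_1(\sigma(P))$, and this morphism has non-zero degree. This follows from Proposition \ref{key}(1) if $P$ is hyperbolic, from Lemma \ref{euler} if $P$ carries $\SLt$, and from Lemma \ref{degree} if $P$ is non-geometric. The same holds for $\psi$.

Choose $n\geq1$ with $(\sigma'\sigma)^n(P)=P$. We obtain a chain of morphisms of non-zero degree
\[\pi_1(P)\to\pi_1(\sigma(P))\to\pi_1(\sigma'\sigma(P))\to\cdots\to\pi_1(P).\]
By Fact \ref{wang} their composite has degree $\pm1$. So each of them has degree $\pm1$ and is surjective. By the Hopf property the composite is injective, so the first morphism is an isomorphism. Hence $P$ is homeomorphic to $\sigma(P)$.
\end{proof}

\subsection{Finite and solvable factors}

We use two results on polycyclic groups.

\begin{fact}[Oger \cite{Oge88}]\label{oger}
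Two finitely generated abelian-by-finite groups are elementarily equivalent if and only if they have the same finite quotients.
\end{fact}

\begin{fact}[Lasserre \cite{Las13}]\label{lasserre}
Let $P$ be polycyclic-by-finite. Suppose that, for every subgroup $K$ of finite index, every central element of $K$ has a non-zero power in $[K,K]$. Then there is a sentence whose only finitely generated model is $P$, up to isomorphism.
\end{fact}

The hypothesis of Fact \ref{lasserre} holds for the group of a closed Nil or Sol manifold. Indeed, $K$ then has a subgroup $K_0$ of finite index that is either a lattice in the Heisenberg group or a group $\Z^2\rtimes\Z$ with trivial center. A central element of $K$ has a non-zero power in the center of $K_0$, and hence a further power in $[K_0,K_0]$.

\begin{lemma}\label{small}
Let $P$ be a non-trivial finite group, or the group of a closed flat, Nil or Sol manifold. If $G\equiv H$, then $G$ and $H$ have the same number of conjugacy classes of factors isomorphic to $P$.
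\end{lemma}

\begin{proof}
The finite factors are the non-trivial maximal finite subgroups. The orders of finite subgroups of $G$ and $H$ have a common bound. So, for finite $P$, the number in question is specified by a sentence.

\smallskip\noindent Let $P$ be infinite, and therefore solvable. We first find a sentence $\theta$, true in $P$, such that every subgroup of $G$ or $H$ satisfying $\theta$ is isomorphic to $P$. Include in $\theta$ a solvability law of $P$. Abelian subgroups of closed 3-manifold groups are finitely generated. So, by Mal'cev's theorem, every solvable subgroup of $G$ or $H$ is polycyclic. In the Nil and Sol cases it now suffices to add the sentence of Fact \ref{lasserre}.

In the flat case, add the law $[x^{12},y^{12}]=1$, which holds in $P$. A polycyclic group satisfying this law is virtually abelian. A virtually abelian subgroup of $G$ or $H$ is finite, infinite dihedral, or torsion-free of rank at most $3$. By Bieberbach's theorem these subgroups fall into finitely many isomorphism classes. Suppose that one of them, $Q$, is elementarily equivalent to $P$. By Fact \ref{oger}, $Q$ has rank $3$ and the same abelianization as $P$. So it has finite index in a factor and is the group of a closed orientable flat manifold. The six such manifolds have distinct first homology groups, so $Q\simeq P$. Thus finitely many further sentences exclude all the other classes.

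\smallskip\noindent For an element $a$, consider the definable set
\[D(a)=\{g : [gag^{-1},a]=1\}.\]
A factor isomorphic to $P$ is malnormal, and it equals $D(a)$ for any $a\neq1$ in one of its abelian normal subgroups. Conversely, let $Q\simeq P$ be a malnormal subgroup of $G$ or $H$. By Kurosh's theorem $Q$ lies in a factor, which is the group of an aspherical manifold. Since $H_3(Q)\neq0$, it has finite index in that factor, and by malnormality it is the whole factor.

So the factors isomorphic to $P$ are exactly the sets $D(a)$ that are malnormal subgroups satisfying $\theta$. For each $m$, a single sentence says that such sets form exactly $m$ conjugacy classes.
\end{proof}

\begin{proof}[Proof of Theorems \ref{summands} and \ref{main}]
Theorem \ref{summands} follows from Theorem \ref{large} and Lemma \ref{small}. A closed aspherical 3-manifold is its own unique irreducible summand and is determined by its group, so Theorem \ref{main} follows.
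\end{proof}

\begin{proof}[Proof of Corollary \ref{classification}]
The first assertion follows from Theorem \ref{summands}. For the converse, Sela \cite{Sel10} proved that $A\ast B\equiv A\ast B\ast F$ whenever $F$ is finitely generated and free, and $A,B$ are non-trivial and not both of order two. Finally, the summands of an integral homology sphere are integral homology spheres. None of them is $S^1\times S^2$, and none carries $\HR$, because a Seifert fibered homology sphere has non-zero Euler number.
\end{proof}

\section{First-order rigidity among knot groups}

We use the following description of the Seifert pieces of a knot exterior \cite[Lemma VI.3.4]{JS79}. Such a piece is a torus knot exterior, a \emph{cable space} (its base is an annulus with one cone point), or a \emph{composing space} (the product of a circle and a planar surface with at least three boundary components). There are no Klein bottles in $S^3$ and every torus separates, so the graph $\Delta_M$ of a knot exterior is a tree. Its \emph{root} is the vertex of the piece that contains $\partial M$.

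\begin{proof}[Proof of Theorem \ref{knots}]
Let $M$ and $N$ be the two exteriors. The unknot is the only knot with abelian group, so we may assume that both knots are non-trivial. Let $\phi$, $\psi$ and $f$ be as in Proposition \ref{key} and Corollary \ref{graphs}. We will use the following consequence of Mostow--Prasad rigidity: if two lattices in $\PSL$ embed in each other with finite index, then both embeddings are onto, by comparison of volumes.

Suppose first that $\Delta_M$, and hence $\Delta_N$, is a single vertex. If it is hyperbolic, then $\phi$ is an isomorphism. Otherwise both knots are torus knots. For the $(p,q)$ torus knot, the quotient of the group by its center is $\Z/p\Z\ast\Z/q\Z$. The theory of the group therefore determines the finite orders of elements of this quotient, and hence $\{p,q\}$. So $G\simeq H$. From now on we assume that $\Delta_M$ has an edge.

\smallskip\noindent\emph{Step 1: the root is preserved.} In $H_2(G_v;\mathbb Q)$, the classes of the boundary tori of the piece satisfy exactly one linear relation, and it involves all of them. So the classes of the tori that come from edges at $v$ are linearly dependent if and only if $v$ does not lie over the root. The morphism $\phi$ sends these classes to non-zero multiples of the corresponding classes at $f(v)$. Hence $f$ sends non-root vertices to non-root vertices. As it induces an isomorphism $\Delta_M\to\Delta_N$, it sends the root to the root. The same holds for $\psi$.

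Fix a vertex $r$ of $T_M$ over the root, and put $r'=f(r)$. Let $e_1,\ldots,e_k$ represent the $G_r$-orbits of edges at $r$. The torus of $e_j$ cuts off the exterior $X_j$ of a non-trivial knot. Its group $B_j$ is the stabilizer of the subtree that starts at the other endpoint of $e_j$ and extends up to, but does not include, the edges at translates of $r$. Define $X'_j$ and $B'_j$ in the same way from $f(e_j)$. Then $\phi(B_j)\leq B'_j$. By asphericity, this restriction is induced by a map of pairs
\[(X_j,\partial X_j)\to(X'_j,\partial X'_j).\]
Up to sign, its degree is the index of $\phi(G_{e_j})$ in $H_{f(e_j)}$.

\smallskip\noindent\emph{Step 2: $\phi$ maps $B_j$ and $G_{e_j}$ isomorphically onto $B'_j$ and $H_{f(e_j)}$.} Take a power of $\psi\circ\phi$ that acts trivially on $\Delta_M$. Compose it with an inner automorphism to get an endomorphism $\theta$ whose associated map of trees fixes the oriented edge $e=e_j$. Then $\theta$ maps each of $G_r$, $B_j$ and $G_e$ into itself. Let $d\neq0$ be its determinant on $G_e$, which is also its degree on $(X_j,\partial X_j)$. We claim that $d=\pm1$.

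If $r$ is hyperbolic, then $\theta$ restricts to an automorphism of $G_r$. It therefore maps the maximal abelian subgroup $G_e$ onto itself.

If $X_j$ is not Seifert fibered, then its double is closed, aspherical and non-geometric, and it has a self-map of degree $d$. So Fact \ref{wang} applies.

In the remaining case $r$ is Seifert and $X_j$ is a torus knot exterior. Then $\theta$ preserves three lines in $G_e\otimes\mathbb Q$: those of the two fibers, and that of the longitude of $X_j$. The two fibers are independent by Fact \ref{structure}(4). Neither is proportional to the longitude, because the fiber of $X_j$ is non-zero in $H_1(X_j)$ and the fiber of the root is non-zero in $H_1(M)$. So $\theta$ acts on $G_e$ as a scalar. Hence the self-map of $X_j$ extends, with degree $d$, to every Dehn filling of $X_j$. Some of these fillings carry $\SLt$, for instance the $1/n$ surgeries with $n$ large. Again Fact \ref{wang} applies, and the claim is proved.

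It follows that the map $X_j\to X'_j$ has degree $\pm1$. So $\phi$ maps $B_j$ onto $B'_j$ and $G_{e_j}$ onto $H_{f(e_j)}$. Likewise $\theta$ maps $B_j$ onto itself. By the Hopf property $\theta$, and hence $\phi$, is injective on $B_j$. By symmetry, the conclusion of this step also holds for $\psi$.

\smallskip\noindent\emph{Step 3: gluing.} The group $G$ is obtained by amalgamating $G_r$ with each $B_j$ along $G_{e_j}$. In the same way, $H$ is obtained by amalgamating $H_{r'}$ with each $B'_j$ along $H_{f(e_j)}$. If $r$ is hyperbolic, then $\phi$ maps $G_r$ isomorphically onto $H_{r'}$, and so $\phi$ is an isomorphism.

Suppose that $r$ is Seifert. Then $Z=Z_r=\langle h\rangle$ and $Z'=Z_{r'}=\langle h'\rangle$ are central in $G_r$ and $H_{r'}$. They are direct factors of the adjacent edge groups, so Step 2 gives $\phi(h)=h'^{\,\epsilon}$ with $\epsilon=\pm1$. The root is a composing space if $k\geq2$ and a cable space if $k=1$. For a suitable choice of the representatives $e_j$, we have respectively
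\[G=B_1\ast_Z\cdots\ast_ZB_k\qquad\text{or}\qquad G=B_1\ast_Z\langle x\rangle\ \text{ with }x^p=h,\]
where $p$ is the order of the cone point. The group $H$ has the same description over $Z'$, with groups $g_jB'_jg_j^{-1}$ for some $g_j\in H_{r'}$ and, when $k=1$, an element $x'$ with $x'^{\,p'}=h'$.

The isomorphisms $\ad(g_j)\circ\phi:B_j\to g_jB'_jg_j^{-1}$ agree on $Z$, because $Z'$ is central in $H_{r'}$. If $k\geq2$, they combine into an isomorphism $G\to H$.

If $k=1$, then $\phi(x)$ has finite order in $H_{r'}/Z'\simeq\Z\ast\Z/p'\Z$. So $\phi(x)$ is conjugate in $H_{r'}$ to some power $x'^{\,m}$, and $mp=\epsilon p'$. Thus $p$ divides $p'$, and by symmetry $p=p'$. The isomorphism $\ad(g_1)\circ\phi$ on $B_1$ and the assignment $x\mapsto x'^{\,\epsilon}$ then combine into an isomorphism $G\to H$.
\end{proof}

\section{Counterexamples to first-order rigidity}

The following examples, all based on known results, explain the restrictions in our statements.

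\begin{ex}
For $g,g'\geq2$ we have $\pi_1(\Sigma_g)\equiv\pi_1(\Sigma_{g'})$ by \cite{Sel06,KM06}. Direct products preserve elementary equivalence \cite{FV59}, so $\pi_1(\Sigma_g\times S^1)\equiv\pi_1(\Sigma_{g'}\times S^1)$. Hence the geometry $\HR$ has to be excluded from Theorem \ref{main}.
\end{ex}

\begin{ex}
If $M$ is closed and hyperbolic, then $\pi_1(M)\equiv\pi_1(M)\ast\Z$ by \cite{Sel09}. The second group is that of $M\#(S^1\times S^2)$. So $N$ must be assumed aspherical in Theorem \ref{main}, and the summands $S^1\times S^2$ must be left out of Theorem \ref{summands}.
\end{ex}

\begin{ex}
The lens spaces $L(5,1)$ and $L(5,2)$ have isomorphic groups, and so do the square knot and the granny knot. So Theorems \ref{summands} and \ref{knots} can only assert that the groups are isomorphic.
\end{ex}

\end{document}
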